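\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{ques*}{Questions}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[The exact order of magnitude of Sudler products]{On the exact order of magnitude of Sudler products at quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quadratic irrational $\beta$, the extreme values of $P_N(\beta)=\prod_{r=1}^N2|\sin\pi r\beta|$ for $N\le X$ have orders $X^{-\kappa}$ and $X^{1+\kappa}$. We show that $\kappa$ is the largest of finitely many explicit numbers when the period length of $\beta$ is odd. For even period length, we express $\kappa$ through the infimum of a convex function of one variable, and approximate it by finite minima with an explicit exponentially small error. In both cases we obtain a necessary and sufficient condition for $\liminf_NP_N(\beta)=0$ and $\limsup_NP_N(\beta)/N=\infty$. We also show that the optimal cutoff for the maximal digit is $7$ for every period length $\ell\ge3$.
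\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
For an irrational $\beta=[0;a_1,a_2,\ldots]$, consider the Sudler products
\[
P_N(\beta)=\prod_{r=1}^N|2\sin\pi r\beta|,\qquad P_0(\beta)=1.
\]
We ask for which $\beta$ one has
\begin{equation}\label{beh}
\liminf_{N\to\infty}P_N(\beta)=0\qquad\text{and}\qquad\limsup_{N\to\infty}\frac{P_N(\beta)}{N}=\infty,
\end{equation}
and how fast these limits are approached. The first relation holds for almost all $\beta$ by Erd\H os and Szekeres \cite{ES}, and for all $\beta$ with unbounded digits by Lubinsky \cite{L}. It fails for the golden ratio \cite{GKN}. For $\beta=[0;\overline a]$, Aistleitner, Technau and Zafeiropoulos \cite{ATZ} showed that \eqref{beh} is equivalent to $a\ge6$.

Now let $\beta=[0;c_1,\ldots,c_h,\overline{a_1,\ldots,a_\ell}]$, and let $q_n$ be the denominators of its convergents. By \cite{GN}, the sequence $P_{q_n}(\beta)$ has limits $C_1,\ldots,C_\ell>0$ along the residue classes of $n$ modulo $\ell$. Our starting point is the following result from \cite{GNZ}.

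\medskip\noindent
\textbf{Theorem (Grepstad, Neum\"uller, Zafeiropoulos):} \textit{If $\min_jC_j<1$, then \eqref{beh} holds. If $\ell\ge2$ and $\max_ja_j\ge23$, then $\min_jC_j<1$.}
\medskip

These authors asked for the least number $K_\ell$ such that $\max_ja_j\ge K_\ell$ forces \eqref{beh} for period length $\ell$. The sharpest conditions in terms of the largest digit alone were found in \cite{H} and \cite{GH}.

\medskip\noindent
\textbf{Theorem (Hauke; Gayfulin, Hauke):} \textit{Relation \eqref{beh} holds if $\limsup a_n\ge7$, and fails if $\limsup a_n\le3$. For each of the values $4,5,6$ of $\limsup a_n$, both behaviours occur.}
\medskip

In particular, Hauke's example $[0;\overline{6,5,5}]$ gives $K_3=7$. The quantitative form of the question goes back to Lubinsky, and for quadratic irrationals it was reduced to a single exponent in \cite{AB1}.

\medskip\noindent
\textbf{Theorem (Aistleitner, Borda):} \textit{For every quadratic irrational $\beta$ there is a number $\kappa=\kappa(\beta)\ge0$ such that}
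\begin{equation}\label{kappa}
\min_{N\le X}P_N(\beta)\asymp X^{-\kappa},\qquad\max_{N\le X}P_N(\beta)\asymp X^{1+\kappa}\qquad(X\ge1).
\end{equation}

Thus \eqref{beh} means that $\kappa>0$. Asymptotic formulas for $\kappa$, valid for large digits, are given in \cite{AB1,AB2}. Both the exact evaluation of $\kappa$ and the characterization of the quadratic irrationals with $\kappa=0$ are singled out in \cite{AB1} as difficult problems. We treat them here for arbitrary periods.

\subsection{The nearest integer expansion}\label{sec:nicf}
Write $\|x\|$ for the distance from $x$ to $\ZZ$. For an irrational $\beta=[0;a_1,a_2,\ldots]$ put
\[
\alpha_0=\|\beta\|,\qquad A_k=1/\alpha_k>2,\qquad\alpha_{k+1}=\|A_k\|.
\]
Define signs $\tau_k,s_k\in\{\pm1\}$ by $A_k+\tau_k\alpha_{k+1}\in\ZZ$, $s_0=1$ and $s_{k+1}=\tau_ks_k$.

These data are easily read off from the digits. With $\theta_j=[0;a_{j+1},a_{j+2},\ldots]$ we have $\alpha_k=\|\theta_{j_k}\|$, where $j_0=0$ and, for $j=j_k$,
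\[
\begin{array}{llll}
\alpha_k=\theta_j,&A_k=a_{j+1}+\theta_{j+1},&j_{k+1}=j+1&\text{if }a_{j+1}\ge2,\\
\alpha_k=\theta_j\theta_{j+1},&A_k=1+a_{j+2}+\theta_{j+2},&j_{k+1}=j+2&\text{if }a_{j+1}=1.
\end{array}
\]
Every $j$ with $a_j\ge2$ occurs among the $j_k$, and $\tau_k=(-1)^{j_{k+2}-j_{k+1}}$. Let $q_j$ be the denominator of $[0;a_1,\ldots,a_j]$. For $j=j_{k+1}$ we then have
\begin{equation}\label{dict}
a_j<A_k<a_j+2,\qquad s_k=(-1)^{j-j_1},\qquad A_0\cdots A_k=(\theta_0\cdots\theta_{j-1})^{-1}<2q_j.
\end{equation}

Suppose that $\beta$ has period $(a_1,\ldots,a_\ell)$, not necessarily minimal. If the period consists of ones, we take $\ell=2$. Then there is a $p\le\ell$ such that, for large $k$, we have $j_{k+p}=j_k+\ell$ and
\[
\alpha_{k+p}=\alpha_k,\qquad\tau_{k+p}=\tau_k,\qquad s_{k+p}=(-1)^\ell s_k.
\]
Whenever periodic words are discussed below, we discard the pre-period and extend these sequences to $k\in\ZZ$ by the same relations. Let $\eta$ be the product of the $A_k$ over one period, so that $q_{n\ell}\asymp\eta^n$.

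Let $d_k$ be the integer nearest to $A_k/6$, and set
\[
D_k=\{0\}\quad\text{if }A_k<4,\qquad D_k=\{d_k-1,d_k\}\quad\text{if }A_k>4.
\]
A \emph{word} is a sequence $b$ of letters $b_k\in D_k$. It is either finite, with $0\le k<n$, or periodic, with $k\in\ZZ$. Finite words are continued by zeros. To a word we attach the numbers
\begin{equation}\label{tk}
t_k(b)=s_k\sum_{i\ge k}s_ib_i\,\alpha_{k+1}\cdots\alpha_i,\qquad\text{so that}\quad t_k=b_k+\tau_k\alpha_{k+1}t_{k+1}.
\end{equation}
For a periodic word they lie in $\mathbb Q(\beta)$. Finally, for $0<\alpha\le\frac12$ and $-1<t<1/\alpha$ let
\begin{equation}\label{phi}
\begin{split}
\phi_\alpha(t)&=\log\Gamma(1+t)+t\log(2\pi\alpha)-R_\alpha(t),\\
R_\alpha(t)&=\int_0^\infty\Big(\frac{\sinh((t+\frac12)\alpha s)}{\sinh(\alpha s/2)}-2t-1\Big)\frac{ds}{s(e^s-1)},
\end{split}
\end{equation}
and abbreviate $\phi_k=\phi_{\alpha_k}$. Up to normalization, $e^{-\phi_\alpha}$ is the double sine function used by Shintani \cite{S}. We prove all the properties of it that we need.

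\subsection{Main Results}
For odd period length the exponent is given by a finite formula.

\begin{thm}\label{thm:odd}
Let $\beta$ be a quadratic irrational with odd period length $\ell$. Then
\[
\kappa(\beta)=-\frac1{2\log\eta}\,\min_b\sum_{k=0}^{2p-1}\phi_k(t_k(b)),
\]
where $b$ runs over the at most $4^\ell$ words of period $2p$. In particular, \eqref{beh} holds if and only if one of these finitely many sums is negative.
\end{thm}

For even $\ell$ one more parameter is needed. For integers $m\ge1$ and $r$, define the finite minimum
\[
\cM(m,r)=\min\Big\{\sum_{k=0}^{mp-1}\phi_k(t_k(b)):\ b\text{ is a word of period }mp,\ \sum_{k=0}^{mp-1}s_kb_k=r\Big\},
\]
with $\min\emptyset=+\infty$. We call $r$ the \emph{charge} of $b$.

\begin{thm}\label{thm:even}
Let $\ell$ be even. Then $e(r/m)=\cM(m,r)/m$ depends only on the ratio $r/m$, the function $e:\mathbb Q\to\mathbb R\cup\{+\infty\}$ is convex, and
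\[
\kappa(\beta)=-\frac{\inf e}{\log\eta}.
\]
Moreover, for every integer $M\ge1$,
\begin{equation}\label{rate}
0\le\min_{m\le M,\ r\in\ZZ}e(r/m)-\inf e\le2^{4-M}.
\end{equation}
\end{thm}

Whether $\kappa$ vanishes is decided by three constants. We may assume that no digit of the period exceeds $6$, since otherwise \eqref{beh} holds.

\begin{thm}\label{thm:crit}
Let $\ell$ be even and $\max_ja_j\le6$. Then $\cM(1,0)\le0$, and \eqref{beh} holds if $\cM(1,0)<0$. If $\cM(1,0)=0$, then the limits $L_\pm=\lim_m\cM(m,\pm1)\in\mathbb R\cup\{+\infty\}$ exist,
\[
\cM(m,\pm1)-2^{5-m}\le L_\pm\le\cM(m,\pm1)\qquad(m\ge1),
\]
and \eqref{beh} holds if and only if $\min(L_+,L_-)<0$.
\end{thm}

In one natural case this shows that the sufficient condition of \cite{GNZ} is also necessary.

\begin{cor}\label{cor}
Let $\ell$ be even and $\max_ja_j\le6$. Suppose that all indices $j$ with $a_j\ge3$ have the same parity. Then \eqref{beh} holds if and only if $\min_jC_j<1$.
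\end{cor}

The method also gives Hauke's cutoff with a rate, and answers the question on $K_\ell$ for all $\ell\ge3$.

\begin{thm}\label{thm:cut}
Let $\beta=[0;a_1,a_2,\ldots]$ be any irrational.
\begin{enumerate}
\item[(i)] For all $n\ge1$,
$\displaystyle\min_{0\le N<4q_n}P_N(\beta)\le\exp\Big(-\frac1{50}\sum_{j\le n}\Big\lfloor\frac{a_j}7\Big\rfloor\Big)$.
\item[(ii)] If all $a_j\in\{5,6\}$ and any two sixes are separated by at least two fives, then $P_N(\beta)>0.96$ for all $N$.
\end{enumerate}
Consequently $K_\ell=7$ for every $\ell\ge3$, even if $\ell$ is required to be the minimal period length.
\end{thm}

\begin{rem}
Several ideas are borrowed. Reciprocity formulas for Sudler products at rationals were used by Bettin and Drappeau \cite{BD}. That small values of $P_N$ come from digits near one sixth of their range was shown, in asymptotic form, in \cite{AB2}. The passage from an exchange inequality to ordered periodic minimizers is the method of Aubry--Mather theory \cite{AL,B}, and the proof of \eqref{rate} uses a cycle decomposition of the kind found in \cite{BQ}. Our main task is to prove that Sudler products satisfy an exchange inequality, for all digits and with no error term.
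\end{rem}

\begin{ques*}
Two points are left open when $\ell$ is even.
\begin{itemize}
\item Is $\inf e$ always attained? If so, $\kappa$ always has a finite formula. The infimum need not be attained at an integer (Remark \ref{rem:half}).
\item Can $\min(L_+,L_-)=0$ occur? Theorem \ref{thm:crit} covers this case, but no single value of $m$ would detect it.
\end{itemize}
\end{ques*}

\subsection{Organization of the paper}
Section \ref{sec:formula} writes $\log P_N$ exactly as a sum of values of the $\phi_k$. Section \ref{sec:min} shows that the minimum of this sum is attained at a word, and Section \ref{sec:exch} proves the exchange inequality. These three sections apply to all irrationals. Theorems \ref{thm:odd}--\ref{thm:crit} and Corollary \ref{cor} are proved in Section \ref{sec:main}, and Theorem \ref{thm:cut} in Section \ref{sec:cut}. The only numerical input consists of individual values of elementary functions and of $\Gamma$, $\psi=\Gamma'/\Gamma$ and $\psi'$.

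\section{An exact formula for the Sudler product}\label{sec:formula}

Put $\lambda(y)=\log(2\sin\pi y)$ for $0<y<1$. This function is concave, and it is non-negative on $[\frac16,\frac56]$.

\begin{lem}\label{lem:phi}
Let $0<\alpha\le\frac12$, $A=1/\alpha$, $\phi=\phi_\alpha$ and $R=R_\alpha$.
\begin{enumerate}
\item[(i)] $\phi(0)=0$, $\phi(-\frac12)=\frac12\log\frac A2$, and $\phi(t)-\phi(t-1)=\lambda(\alpha t)$ for $0<t<A$.
\item[(ii)] $\phi''$ is decreasing and vanishes at $\frac{A-1}2$. Also $\phi'(t)\ge\lambda(\alpha(t+\frac12))$ for $-\frac12<t<A-\frac12$.
\item[(iii)] $\phi(t)+\phi(A-1-t)=\log A$. For $-1<t<0$ we have $\phi(t+A)=\phi(t)+\log|2\sin\pi t|$.
\item[(iv)] $R''$ is non-negative and convex on $[-\frac12,A)$. For $t\ge0$ we have $R''(t)\ge\zeta(2)\alpha^2(2t+1)$, with equality at $t=0$.
\item[(v)] $0\le R'(0)\le\zeta(2)\alpha^2/6<0.069$ and $\phi'(0)<0.505$.
\end{enumerate}
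\end{lem}

\begin{proof}
Write $v=t+\frac12$. The function $R$ is odd in $v$, and $R(0)=0$. Termwise integration gives
\[
R(t)-R(t-1)=\int_0^\infty\frac{2(\cosh\alpha ts-1)}{s(e^s-1)}\,ds=\sum_{j\ge1}\frac{\zeta(2j)}j(\alpha t)^{2j}=\log\frac{\pi\alpha t}{\sin\pi\alpha t},
\]
and (i) follows. Next,
\[
R''(t)=\int_0^\infty\frac{w\sinh vw}{\sinh(w/2)}\,\frac{dw}{e^{Aw}-1},\qquad\psi'(1+t)=\int_0^\infty\frac{we^{-vw}\,dw}{2\sinh(w/2)}.
\]
The first formula gives (iv). Subtracting it from the second, we get
\[
\phi''(t)=\int_0^\infty\frac{w\sinh((A/2-v)w)}{2\sinh(w/2)\sinh(Aw/2)}\,dw.
\]
This proves the first part of (ii). So $\phi'$ is concave, and $\phi'(t)\ge\phi(t+\frac12)-\phi(t-\frac12)$ gives the second part.

Since $\phi''$ is odd about $\frac{A-1}2$, the symmetric function $\phi(t)+\phi(A-1-t)$ is affine, hence constant. To find the constant, note that
\[
J(v):=\int_0^\infty\Big(\frac1{2\sinh(w/2)}-\frac1w\Big)e^{-vw}\frac{dw}w=\log\Gamma(v+\tfrac12)-v\log v+v-\tfrac12\log2\pi,
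\]
because both sides have the same second derivative and vanish at infinity. From \eqref{phi} we have $R(\frac{A-1}2)=J(\frac A2)-AJ(\frac12)$, and $J(\frac12)=\frac12(1-\log\pi)$. Substitution gives $\phi(\frac{A-1}2)=\frac12\log A$, which is the first identity of (iii). For $-1<t<0$, the oddness of $R$ and the reflection formula for $\Gamma$ give $\phi(t)+\phi(-1-t)=\log A-\log|2\sin\pi t|$. The second identity follows.

Finally, $R'(0)=\int_0^\infty(\alpha s\coth\frac{\alpha s}2-2)\frac{ds}{s(e^s-1)}$, and
$\frac{w^2}6-\frac{w^4}{360}\le w\coth\frac w2-2\le\frac{w^2}6$. Hence
\[
\frac{\zeta(2)\alpha^2}6-\frac{\zeta(4)\alpha^4}{60}\le R'(0)\le\frac{\zeta(2)\alpha^2}6.
\]
The resulting upper bound for $\phi'(0)=\log(2\pi\alpha)-\gamma-R'(0)$ increases with $\alpha$, and is less than $0.501$ at $\alpha=\frac12$.
\end{proof}

\begin{lem}\label{lem:rec}
Let $\alpha\in(0,\frac12)$ be irrational, and let $N,N'\ge0$ be integers with $t=N-AN'\in(-1,A)$. Then $\log P_N(\alpha)=\phi_\alpha(t)+\log P_{N'}(A)$.
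\end{lem}

\begin{proof}
We use induction on $N+N'$. If $t=0$, then $N=N'=0$. If $t>0$, apply the claim for $(N-1,N')$ and Lemma \ref{lem:phi}(i), noting that $\alpha t\equiv N\alpha\pmod1$. If $t<0$, apply the claim for $(N,N'-1)$ and Lemma \ref{lem:phi}(iii), noting that $t\equiv-N'A\pmod1$.
\end{proof}

From now on all congruences between real numbers are modulo $1$. A \emph{chain} of length $n$ is a sequence $(t_0,\ldots,t_{n-1})$ with
\[
t_k\in I_k:=[-\tfrac12,A_k-\tfrac12]\quad(k<n),\qquad t_k\equiv\tau_k\alpha_{k+1}t_{k+1}\quad(k<n-1).
\]
Its \emph{energy} is $\sum_{k<n}\phi_k(t_k)$. Let $V_n(y)$ be the least energy of a chain with $t_{n-1}\equiv\tau_{n-1}y$, and let $V_0=0$.

\begin{prop}\label{prop:chain}
With $\Pi_n=A_0\cdots A_{n-1}$ we have
\[
\min_{0\le N<2\Pi_n}\log P_N(\beta)\le V_n(0)\le\min_{0\le N\le\Pi_n/2}\log P_N(\beta).
\]
\end{prop}

\begin{proof}
Given a chain with $t_{n-1}\in\ZZ$, put $N_n=0$ and $N_k=t_k+A_kN_{k+1}$. By downward induction each $N_k$ is a non-negative integer, since $N_k\ge-\frac12$ and, for $k<n-1$,
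\[
N_k\equiv\tau_k\alpha_{k+1}(t_{k+1}-N_{k+1})=-\tau_kN_{k+2}.
\]
As $P_N(A_k)=P_N(\alpha_{k+1})$, Lemma \ref{lem:rec} shows that the energy equals $\log P_{N_0}(\beta)$. From $N_k+2\le A_k(N_{k+1}+2)$ we get $N_0<2\Pi_n$.

Conversely, given $N_0\le\Pi_n/2$, put $N_{k+1}=\lfloor(N_k+\frac12)\alpha_k\rfloor$ and $t_k=N_k-A_kN_{k+1}$. This is a chain. Since $N_{k+1}-\frac12\le\alpha_k(N_k-\frac12)$, we have $N_n=0$. So $t_{n-1}\in\ZZ$, and the energy is again $\log P_{N_0}(\beta)$.
\end{proof}

\section{Locating the minimum}\label{sec:min}

\subsection{Bounds for $V_k$}
The functions $V_k$ are bounded and $1$-periodic. They satisfy
\begin{equation}\label{bell}
V_{k+1}(\tau_kx)=\min\{H_k(t):t\in I_k,\ t\equiv x\},\qquad H_k(t)=\phi_k(t)+V_k(\alpha_kt).
\end{equation}
We call $t$ \emph{optimal} if it attains this minimum. Put
\[
U(x)=1.01+\tfrac53x\quad(x\ge0),\qquad U(x)=1.01+\tfrac23x\quad(x\le0).
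\]
A prime on $V_k$ or $H_k$ denotes either of the one-sided derivatives.

\begin{lem}\label{lem:V}
For every $k\ge0$ the following hold.
\begin{enumerate}
\item[(a)] $V_k(x)-2.05x^2$ is continuous and concave on $[-\frac13,\frac13]$.
\item[(b)] $-U(-x)\le V_k'(x)\le U(x)$ for $|x|<\frac13$.
\item[(c)] $V_k(x)\le\inf_{\mathbb R}V_k+0.53$ for $|x|\le\frac16$.
\item[(d)] If $|x|\le\frac13$, then every optimal $t$ in \eqref{bell} satisfies $t<A_k/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Properties (a)--(c) hold for $V_0$ and are invariant under $x\mapsto-x$. We assume them for $V=V_k$, deduce (d), and then prove them for $W(x)=V_{k+1}(\tau_kx)$. We drop the index $k$ and put $\mu=\phi(-\frac12)\ge0$. By Lemma \ref{lem:phi}, $\phi$ is convex to the left of $\frac{A-1}2\ge\frac12$ and concave to the right of it, and
\begin{equation}\label{values}
\phi(\tfrac12)=\mu+\lambda(\tfrac\alpha2)\le\tfrac12\log A=\phi(\tfrac{A-1}2),\qquad\phi(\tfrac A2)=\phi(A-\tfrac12)=\mu+\log2.
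\end{equation}

\emph{Proof of (d).} Let $t\in I$, $t\equiv x$ and $t\ge A/3$. By (c) it suffices to find $t'\equiv x$ in $I$ with $|\alpha t'|\le\frac16$ and $\phi(t)-\phi(t')>0.53$.

If $t\le2A/3$, take the largest $t'\equiv x$ with $t'\le A/6$. Then $t'\ge x$, and
\[
\phi(t)-\phi(t')=\lambda(\alpha t)+\lambda(\alpha(t-1))+\dots+\lambda(\alpha(t'+1))\ge\log\sqrt3>0.54.
\]
If $t>2A/3$, then $\phi(t)\ge\mu+\log2$ by concavity, and we take $t'=x$. For $x\le0$, convexity gives $\phi(x)\le\mu$. For $x>0$, the inequality $t>\frac43$ forces $t>2$, so that $A>\frac52$ and
$\phi(x)\le2x\phi(\frac12)\le\frac23(\mu+\lambda(\frac15))<\mu+0.11$. Since $\log2-0.11>0.53$, this proves (d).

\emph{Proof of (a).} On $[-\frac12,\frac A3]$ the function $H$ is continuous, and in the sense of distributions
\begin{equation}\label{H2}
H''(t)\le B(t):=\psi'(1+t)-R''(t)+4.1\alpha^2.
\end{equation}
For $t\ge-\frac13$ we have $B(t)\le\psi'(\frac23)+1.025<4.1$, as $\psi'(\frac23)<3.07$. By (d), near any $x_0$ in $[-\frac13,\frac13]$ the function $W$ is the minimum of the finitely many branches $H(b+x)$ with integers $b\ge0$, $b+x_0<A/3$. This gives (a). It also shows that each one-sided derivative of $W$ equals the corresponding $H'(t)$ at some optimal $t$.

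\emph{Proof of (b).} We begin with upper bounds. For $-\frac12<t\le\frac13$ we have $H'(t)\le\phi'(0)+\phi''(0)t+\alpha U(\alpha t)$. Here $\phi'(0)\le1.01(1-\alpha)$ and $\phi''(0)=\zeta(2)(1-\alpha^2)$. Hence
\begin{equation}\label{up0}
H'(t)\le U(t)\quad(0\le t\le\tfrac13),\qquad H'(t)\le1.01+1.4t\le U(t)\quad(-\tfrac12<t\le0).
\end{equation}
If $t\in[\frac23,\frac A3)$ is optimal, then $H(t)\le H(t-1)$. Taylor's formula, \eqref{H2} and Jensen's inequality for $R''$ give
\begin{equation}\label{up1}
\begin{split}
H'(t)\le\int_0^1sB(t-1+s)\,ds&\le\psi(1+t)-\log t+2.05\alpha^2-\tfrac12R''(t-\tfrac13)\\
&\le0.588+(2.05-1.37)\alpha^2<0.76.
\end{split}
\end{equation}
We used Lemma \ref{lem:phi}(iv) and the fact that $\psi(1+t)-\log t$ decreases. Since $U>0.78$ on $[-\frac13,\frac13]$, the upper bound in (b) follows.

For the lower bound put $\chi(t)=\psi(1+t)-\log(1+t)$. This function is increasing and concave, with $\chi(0)=-\gamma$ and $\chi(-\frac13)>-0.913$. So $\chi(t)\ge-0.58+\min(t,0)$ for $t\ge-\frac13$. Let $-\frac13\le t<\frac A3$. If $t$ is optimal and $t+1\le A/3$, then $H(t)\le H(t+1)$, and as before
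\begin{equation}\label{low1}
H'(t)\ge-\int_0^1(1-s)B(t+s)\,ds\ge\chi(t)-2.05\alpha^2+\tfrac12R''(t+\tfrac13)\ge\chi(t)-1.23\alpha^2.
\end{equation}
If $t+1>A/3$, then, whether or not $t$ is optimal,
\begin{equation}\label{low2}
H'(t)\ge-1.01\alpha\quad(t\ge0),\qquad H'(t)\ge\chi(t)\quad(t<0).
\end{equation}
Indeed, $H'(t)\ge\phi'(t)-\alpha U(-\alpha t)$. For $t\ge0$ we have $\alpha(t+\frac12)\in[\frac16,\frac7{12}]$, so $\phi'(t)\ge0$. For $t<0$ we have $\phi'(t)\ge\chi(t)+\log\frac{2\pi}3-R'(0)>\chi(t)+0.67$, while $\alpha U(-\alpha t)\le\frac12U(\frac16)<0.65$.

In \eqref{low1} we have $\alpha\le\frac13$ if $t\ge0$. So an optimal $t\ge0$ has $H'(t)\ge-0.72$, and an optimal $t<0$ has $H'(t)\ge-0.89+t\ge-U(-t)$. This proves (b).

\emph{Proof of (c).} Let $|x|\le\frac16$ and $t\in I$. We must show that $W(x)\le H(t)+0.53$.

Suppose first that $t\ge A/3$. By (c) for $V$, it suffices to find $t'\equiv x$ in $I$ with $|\alpha t'|\le\frac16$ and $\phi(t')\le\phi(t)$. If $t\ge\frac{A-1}2$, then \eqref{values} gives $\phi(t)\ge\frac12\log A\ge\phi(x)$, and we take $t'=x$. Otherwise $A>3$, and we take $t'\in(\frac A6-1,\frac A6]$. By Lemma \ref{lem:phi}(ii), $\phi$ increases on $[\frac A6-\frac12,\frac A2]$. This settles the case $t'\ge\frac A6-\frac12$. In the remaining case $\frac A6<t'+1<\frac A3$, so $\phi(t')\le\phi(t'+1)\le\phi(t)$.

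We may now assume that $t<A/3$ and that $t$ minimizes $H$ on $[-\frac12,\frac A3]$. If $t\le x$, then \eqref{up0} gives
\[
H(x)-H(t)\le\int_{-1/2}^0(1.01+1.4s)\,ds+\int_0^{1/6}U(s)\,ds<0.53.
\]
If $t>x$, choose $t'\equiv x$ with $x\le t'<t\le t'+1$. When $t'+1\le A/3$, we use $H'(t)=0$ and $H''\le4.1$. One of $t'$, $t'+1$ is within $\frac12$ of $t$, so $W(x)\le H(t)+2.05/4$. When $t'+1>A/3$, we integrate \eqref{low2} and get $H(t')-H(t)\le0.75/6+1.01/3<0.53$.
\end{proof}

\subsection{Reduction to words}
For a finite word $b=(b_0,\ldots,b_{n-1})$ let $E(b)=\sum_{k<n}\phi_k(t_k(b))$. Put $Y=\frac4{15}$.

\begin{prop}\label{prop:word}
Every word satisfies $|\alpha_kt_k(b)|\le Y$ for all $k$. Moreover, $V_n(0)$ is the minimum of $E(b)$ over the words of length $n$.
\end{prop}

\begin{proof}
Write $y_k=\alpha_kt_k$, so that $t_k=b_k+\tau_ky_{k+1}$. We prove $|y_k|\le Y$ for finite words by downward induction. The periodic case follows by truncation.

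If $b_k=0$, then $|y_k|\le Y\alpha_k$. If $b_k\ge1$, then $y_k>0$ and $A_k>4$. For $b_k\ge2$ we have $y_k\le(b_k+Y)/(6b_k-3)<Y$. Let $b_k=1$. If $b_{k+1}=0$, then $y_k\le(1+Y\alpha_{k+1})/(4+\alpha_{k+1})\le Y$. If $b_{k+1}\ge1$ and $\tau_k=-1$, then $y_k<\frac14$. If $b_{k+1}\ge1$ and $\tau_k=1$, then $A_k\ge5-\alpha_{k+1}>\frac{19}4$, so $y_k\le\frac4{19}(1+Y)=Y$. This proves the bound. In particular, every finite word defines a chain with $t_{n-1}\in\ZZ$.

Conversely, take a chain attaining $V_n(0)$. Each $t_k$ is then optimal in \eqref{bell}. Continue the chain by zeros, and define integers $b_k=t_k-\tau_ky_{k+1}$. We show by downward induction that $|y_k|\le0.22$ and $b_k\in D_k$ for $k<n$. We drop the index $k$. Since $|y_{k+1}|\le0.22$, we have $b\ge0$, and $y<\frac13$ by Lemma \ref{lem:V}(d). If $b=0$, then $|y|\le0.22\alpha$. If $b\ge1$, then $H(t)\le H(t-1)$, and Lemma \ref{lem:V}(b) gives
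\begin{equation}\label{opt}
\lambda(y)\le V(y-\alpha)-V(y)\le Q(y,\alpha):=\int_{-y}^{\alpha-y}U(s)\,ds.
\end{equation}
The function $Q$ decreases in $y$ and increases in $\alpha$. For $0\le y\le\alpha$ it equals $1.01\alpha-\frac13y^2+\frac56(\alpha-y)^2$.

Suppose that $b\ge1$ and $A<4$. Then $y\ge0.24$, as the following cases show.
\begin{itemize}
\item If $b_{k+1}=0$, then $y\ge(1-0.22\alpha_{k+1})/(4-\alpha_{k+1})\ge\frac14$.
\item If $b_{k+1}\ge1$ and $\tau_k=1$, then $t>1$ and $y>\frac14$.
\item If $b_{k+1}\ge1$ and $\tau_k=-1$, then $A\le3+\alpha_{k+1}<3.25$ and $y\ge0.78/3.25=0.24$.
\end{itemize}
Also $\alpha\le y/0.78$, so \eqref{opt} gives $\lambda(y)\le Q(y,y/0.78)\le1.3y$. This is impossible, since $\lambda(0.24)>0.314$ and $\lambda'>1.8$ on $(0,\frac13]$. Hence $b\ge1$ implies $A>4$. It then also implies $y<0.22$, because $Q(0.22,\frac14)<0.238<\lambda(0.22)$.

It remains to show that $\frac A6-\frac32<b<\frac A6+\frac12$ when $A>4$. If $b\ge\frac A6+\frac12$, then $b\ge2$, $y>\alpha$ and $y\ge\frac16+0.28\alpha$. Therefore
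\[
\lambda(y)\ge0.28\alpha\lambda'(0.22)>1.06\alpha>Q(y,\alpha),
\]
contrary to \eqref{opt}. If $b\le\frac A6-\frac32$, then $y+\alpha\le\frac16-0.28\alpha$. Since $\lambda'(\frac16)=\pi\sqrt3$, we get
\[
H(t+1)-H(t)\le\lambda(y+\alpha)+\alpha U(\tfrac16)\le(-0.28\pi\sqrt3+1.29)\alpha<0,
\]
contrary to the optimality of $t$.
\end{proof}

\section{An exchange inequality}\label{sec:exch}

Let $T_k=[-Y,Y]$ if $A_k<4$, and $T_k=[d_k-1-Y,\ \min(d_k+Y,YA_k)]$ if $A_k>4$. By Proposition \ref{prop:word}, $t_k(b)\in T_k$ at every position $k$ of a word $b$.

\begin{lem}\label{lem:osc}
For $t,t'\in T_k$ we have $|\phi_k'(t)-\phi_k'(t')|\le2.3(1-\alpha_k)$ and $|\phi_k'(t)|\le2$.
\end{lem}

\begin{proof}
Since $T_k\subset[-\frac13,\frac{A_k-1}2]$, we have $0\le\phi_k''(t)\le\psi'(1+t)$ on $T_k$. If $A_k<4$, the oscillation of $\phi_k'$ is thus at most
\[
\psi(1+Y)-\psi(1-Y)=Y^{-1}-\pi\cot\pi Y<0.922<2.3\cdot\tfrac12.
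\]
If $A_k>4$, it is at most $\psi(2+Y)-\psi(1-Y)<0.922+\frac{15}{19}<2.3\cdot\frac34$, because $\psi'$ decreases.

Using $A_k<6d_k+3$ when $A_k>4$, we find that $\frac7{270}\le\alpha_k(t+\frac12)\le\frac12$ on $T_k$. So $\phi_k'(t)\ge\lambda(\frac7{270})>-2$. For $t\le\frac23$ we have $\phi_k'(t)\le0.505+\frac23\zeta(2)<2$. For $t\ge\frac23$ we have
$\phi_k'(t)=\lambda(\alpha_kt)+\int_0^1s\phi_k''(t-1+s)\,ds\le\log2+0.588<2$.
\end{proof}

If two words share the $l\ge1$ letters starting at position $k$, their values of $t_k$ differ by at most $2Y\cdot2^{1-l}$. Consequently
\begin{equation}\label{agree}
|\phi_k(t_k(b))-\phi_k(t_k(b'))|\le2^{2-l}.
\end{equation}

\begin{lem}\label{lem:swap}
Let $b,b'$ be words of length $n$, and let $i<j<n$. Suppose that $b_k=b_k'$ for $i<k<j$, and that $s_i(b_i-b_i')=s_j(b_j-b_j')\ne0$. Then exchanging all letters in positions $k>i$ between the two words decreases $E(b)+E(b')$.
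\end{lem}

\begin{proof}
We may assume that $b_i=b_i'+1$. Put $x=t_i(b)-b_i$ and $x'=t_i(b')-b_i'$. By \eqref{tk},
\[
s_i(x-x')=\alpha_{i+1}\cdots\alpha_j\,s_j\big(t_j(b)-t_j(b')\big).
\]
As $2Y<1$, the last bracket has the sign of $b_j-b_j'$. Hence $x>x'$.

Let $F(\xi)=\sum_{k\le i}\phi_k(t_k)$, where $t_i=b_i+\xi$ and $t_k=b_k+\tau_k\alpha_{k+1}t_{k+1}$ for $k<i$. Define $G(\xi)$ in the same way from $b'$. The exchange only permutes the terms with $k>i$, so it lowers the total energy by
\[
F(x)+G(x')-F(x')-G(x)=\int_{x'}^x(F'-G')(\xi)\,d\xi.
\]
Each $t_k$ is affine in $\xi$, with the same slope $\pm\alpha_{k+1}\cdots\alpha_i$ for $F$ and $G$. At $\xi=x$ and $\xi=x'$ it comes from a word, so it stays in $T_k$. By Lemmas \ref{lem:phi}(i) and \ref{lem:osc},
\[
\frac{F'(\xi)-G'(\xi)}{\alpha_i}\ge\pi\cot\big(\pi\alpha_i(b_i+\xi)\big)-2.3\sum_{k<i}(1-\alpha_k)\alpha_{k+1}\cdots\alpha_{i-1}.
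\]
The sum telescopes and is at most $1$. The first term is at least $\pi\cot\pi Y>2.8$. So the integrand is positive.
\end{proof}

A \emph{height} of a word $b$ is an integer sequence $u$ with $u_{k+1}-u_k=s_kb_k$. It determines $b$, and we write $E(u)=E(b)$. Let $\vee$ and $\wedge$ denote the pointwise maximum and minimum.

\begin{prop}\label{prop:sub}
If $u,u'$ are heights of words of length $n$, then so are $u\vee u'$ and $u\wedge u'$, and
\[
E(u\vee u')+E(u\wedge u')\le E(u)+E(u').
\]
\end{prop}

\begin{proof}
The sequence $w=u-u'$ has steps in $\{0,\pm1\}$. If it does not change sign, there is nothing to prove. Otherwise there are $i<j$ with $w_i=-w_{j+1}=\pm1$ and $w_{i+1}=\dots=w_j=0$. Exchange $u_k$ and $u_k'$ for all $k>i$. We obtain heights of the two exchanged words in Lemma \ref{lem:swap}, so the total energy drops. The maximum and minimum are unchanged, and $w$ has one sign change fewer. The result follows by induction.
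\end{proof}

\section{Proofs of Theorems \ref{thm:odd}, \ref{thm:even} and \ref{thm:crit}}\label{sec:main}

\subsection{Even period length}
Let $\ell$ be even, so that $s_{k+p}=s_k$. For a word with a given period $mp$, let $S(b)$ be the sum of $\phi_k(t_k(b))$ over that period.

\begin{lem}\label{lem:cut}
Let $b$ have period $mp$, and let $i<j<i+mp$ with $p\mid j-i$. Suppose that $b_{i+k}=b_{j+k}$ for $0\le k<l$, where $l\ge0$. Let $b'$ and $b''$ be the periodic words obtained by repeating the letters of $b$ in $[i,j)$ and in $[j,i+mp)$, respectively. Then $b'=b$ on $[i,j+l)$, $b''=b$ on $[j,i+mp+l)$, and
\[
|S(b)-S(b')-S(b'')|\le2^{3-l}.
\]
\end{lem}

\begin{proof}
The word $b$ has period $j-i$ on $[i,j+l)$ and period $i+mp-j$ on $[j,i+mp+l)$. This is the first claim. By \eqref{agree}, each of the two parts contributes an error of at most $\sum_{k\ge1}2^{2-l-k}=2^{2-l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
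Let $\cH(m,r)$ be the set of heights with $u_{k+mp}=u_k+r$ for all $k\in\ZZ$. Then $\cM(m,r)$ is the minimum of $S$ on $\cH(m,r)$. By \eqref{agree}, the restriction of $u\in\cH(m,r)$ to $[0,nmp]$ has energy $nS(u)+O(1)$. Letting $n\to\infty$ in Proposition \ref{prop:sub}, we get
\[
S(u\vee u')+S(u\wedge u')\le S(u)+S(u')\qquad(u,u'\in\cH(m,r)).
\]
Hence the maximum of finitely many minimizers in $\cH(m,r)$ is again a minimizer.

\emph{Homogeneity.} Clearly $\cM(gm,gr)\le g\cM(m,r)$ for integers $g\ge1$. If $u$ is a minimizer in $\cH(gm,gr)$, then so are the translates $k\mapsto u_{k+imp}-ir$ for $0\le i<g$. Their maximum is a minimizer, and it lies in $\cH(m,r)$. Thus $\cM(gm,gr)=g\cM(m,r)$, and $e$ is well defined.

\emph{Convexity.} Join $g$ periods of a minimizing word for $(m,r)$ to $g$ periods of one for $(m',r')$. Lemma \ref{lem:cut} with $l=0$ gives $\cM(g(m+m'),g(r+r'))\le g\cM(m,r)+g\cM(m',r')+8$. Dividing by $g$ and letting $g\to\infty$, we obtain
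\begin{equation}\label{subadd}
\cM(m+m',r+r')\le\cM(m,r)+\cM(m',r').
\end{equation}
Together with homogeneity, this says that $e$ is convex.

\emph{The exponent.} By \eqref{kappa} and Proposition \ref{prop:chain}, $V_{np}(0)/n\to-\kappa\log\eta$. In Proposition \ref{prop:word} the pre-period affects the minimum only by $O(1)$, because $t_k(b)$ does not depend on earlier letters and each term is bounded. Repeating a minimizing finite word periodically and using \eqref{agree}, we get $V_{np}(0)\ge n\inf e-O(1)$. Truncating a periodic word gives $V_{np}(0)\le ne(\rho)+O_\rho(1)$ for each rational $\rho$. Hence $\kappa\log\eta=-\inf e$.

\emph{Ordered minimizers.} Let $\gcd(m,r)=1$, and let $v$ be a minimizer in $\cH(m,r)$. Write each $z\in\ZZ$ as $z=ir-gm$, and put $v^z_k=v_{k+ip}-g$. This does not depend on the choice of $i$ and $g$. Every $v^z$ is a minimizer, and $v^{z+m}=v^z+1$. So $u=\max_{z\le0}v^z=\max_{-m<z\le0}v^z$ is a minimizer. Its translates $u^z=\max_{z'\le z}v^{z'}$ satisfy
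\begin{equation}\label{order}
u^z\le u^{z+1},\qquad u^{z+m}=u^z+1,\qquad u^{ir}_k=u_{k+ip}.
\end{equation}

\emph{Proof of \eqref{rate}.} Let $b$ be the word of this minimizer. By \eqref{order}, the vector $(u_0^z,\ldots,u^z_{M-1})$ changes at most $M$ times while $z$ increases by $m$. So it takes at most $M$ values modulo constant vectors. Hence there are at most $M$ different windows
\[
\omega_i=(b_{ip},\ldots,b_{ip+M-2}),\qquad i\in\ZZ.
\]
If $m>M$, two of $\omega_0,\ldots,\omega_{m-1}$ coincide. We cut $b$ there by Lemma \ref{lem:cut}, with $l=M-1$. No new windows arise, so we can repeat this with the pieces. After fewer than $m$ cuts we have words of periods $m_1p,m_2p,\ldots$, with all $m_i\le M$ and $\sum m_i=m$. Their values of $S$ add up to at most $\cM(m,r)+m2^{4-M}$. So one of them has $S/m_i\le e(r/m)+2^{4-M}$. Since $r/m$ was arbitrary, \eqref{rate} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
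By \eqref{dict} all $A_k<8$, so the zero sequence is a word and $e(0)=\cM(1,0)\le0$. If $e(0)<0$, then $\kappa>0$. Let $e(0)=0$. By \eqref{subadd}, the sequences $\cM(m,\pm1)=me(\pm1/m)$ are non-increasing. If $L_+<0$ or $L_-<0$, then $\inf e<0$. Otherwise $e(\pm1/m)\ge0$ for all $m$, and convexity gives $e\ge0$. This proves the criterion.

It remains to bound $L_+$ from below, since $L_-$ is treated symmetrically. The numbers $\cM(m,1)$ are either all finite or all infinite, and we assume the former. Let $m\ge2$, and let $u\in\cH(m,1)$ be a minimizer satisfying \eqref{order}. The integers $u_{k+p}-u_k$ are non-negative, and their sum over $0\le k<mp$ is $p$. So they vanish for $m-1$ consecutive indices $k=i,\ldots,i+m-2$. We apply Lemma \ref{lem:cut} with $j=i+p$ and $l=m-2$. The two pieces have charges $0$ and $1$, and therefore
\[
\cM(m,1)\ge\cM(1,0)+\cM(m-1,1)-2^{5-m}=\cM(m-1,1)-2^{5-m}.
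\]
Summing these inequalities gives $L_+\ge\cM(m,1)-2^{5-m}$ for all $m\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency is the theorem of \cite{GNZ} quoted above. Suppose that all $C_j\ge1$. By \eqref{dict}, all $k$ with $A_k>4$ have the same sign $s_k$, say $+1$. Then $\cM(1,0)=0$ and $L_-=+\infty$. A word of charge $1$ has a single non-zero letter in each period, and that letter is $1$. Hence $L_+$ is either infinite or equal to
\[
\sum_{i\le k}\phi_i(s_is_k\alpha_{i+1}\cdots\alpha_k)
\]
for some $k$. This sum is also the limit of the energies of the chains for $\beta$ with a single letter $1$ in position $k'=k+mp$, as $m\to\infty$. By the proof of Proposition \ref{prop:chain}, such an energy equals $\log P_N(\beta)$, where
\[
\|N\beta\|=|\alpha_0t_0|=\alpha_0\cdots\alpha_{k'}=\theta_0\cdots\theta_{j-1}=\|q_{j-1}\beta\|,\qquad j=j_{k'+1}.
\]
So $N=q_{j-1}$, and a finite $L_+$ is one of $\log C_1,\ldots,\log C_\ell$. Thus $L_+\ge0$, and \eqref{beh} fails by Theorem \ref{thm:crit}.
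\end{proof}

\begin{rem}\label{rem:half}
Let $\beta=[0;\overline{1,6d-1}]$ with $d$ large. Then $p=1$, $\tau_k=1$, $A_k=1/\alpha=6d+1-\alpha$ and $D_k=\{d-1,d\}$. Put $T=d+\frac16$ and $c=\pi\sqrt3$. Then $\alpha T=(1+\alpha^2)/6$ and $t_k=b_k+\frac16-\alpha(d-b_{k+1})+O(\alpha^2)$. By Lemma \ref{lem:phi}, both $\phi'$ and $\phi''$ are $O(\alpha)$ on $[T-2,T+1]$, and
\[
\phi'(T-1)\le\phi(T)-\phi(T-1)=\tfrac c6\alpha^2+O(\alpha^4),\qquad\phi'(T)\ge\tfrac c2\alpha+O(\alpha^2).
\]
Up to errors $O(\alpha^3)$, it follows that
\[
e(d)=\phi(T),\qquad e(d-1)\ge\phi(T)-\tfrac c6\alpha^2,\qquad e(d-\tfrac12)\le\phi(T)-\tfrac c3\alpha^2.
\]
So $\inf e$ is not attained at an integer.
\end{rem}

\subsection{Odd period length}
\begin{proof}[Proof of Theorem \ref{thm:odd}]
Apply Theorem \ref{thm:even} to the doubled period, which replaces $p$ by $2p$ and $\eta$ by $\eta^2$. The shift by $p$ maps words to words and preserves $S$. It reverses the sign of the charge, because $s_{k+p}=-s_k$. So the convex function $e$ is even, and $\inf e=e(0)=\cM(1,0)$. Since $\cM(1,r)\ge\inf e$ for all $r$, this number is also the minimum of $S$ over all words of period $2p$.
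\end{proof}

\section{Proof of Theorem \ref{thm:cut}}\label{sec:cut}

\subsection{Digits at least $7$}
We claim that if $A_k>7$, then
\begin{equation}\label{seven}
V_k'(y)\le0.77+y\qquad(0<y<\tfrac17).
\end{equation}
This is trivial for $k=0$. For $k\ge1$ we use the proof of Lemma \ref{lem:V}(b), with $\alpha=\alpha_{k-1}$, $H=H_{k-1}$ and an optimal $t\equiv\tau_{k-1}y$.

If $\tau_{k-1}=-1$, we must bound $-H'(t)$. This is at most $0.72$ if $t\ge0$. If $t=-y$, we use \eqref{low2}, or \eqref{low1} with $\alpha\le1/(3(1-y))\le\frac7{18}$. Both give $-H'(t)\le0.77+y$.

If $\tau_{k-1}=1$, then $A_{k-1}\ge3-\frac17$, so $\alpha\le0.35$. For $t\ge\frac23$ we use \eqref{up1}. For $t=y$ we have
\[
H'(y)\le\log(0.7\pi)-\gamma+1.01\cdot0.35+\tfrac53y<0.77+y.
\]
This proves \eqref{seven}.

Now let $b=\lfloor A_k/7\rfloor$. If $b\ge1$, then \eqref{bell}, \eqref{seven} and $\lambda(\frac17)<-0.141$ give
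\[
V_{k+1}(0)\le\sum_{r=1}^b\lambda(r\alpha_k)+V_k(b\alpha_k)\le-0.141b+V_k(0)+0.121\le V_k(0)-\frac b{50}.
\]
If $b=0$, the same conclusion follows from $V_{k+1}(0)\le H_k(0)$. We sum over all $k$ with $j_{k+1}\le n$. Part (i) then follows from \eqref{dict} and Proposition \ref{prop:chain}.

\subsection{Digits $5$ and $6$}
Under the hypothesis of (ii) we have $\tau_k=-1$, $A_k=a_{k+1}+\alpha_{k+1}$ and $D_k=\{0,1\}$. Moreover $5.16<A_k<6.194$ and $0.16<\alpha_k<0.194$. Let $b$ be a finite word and $y_k=\alpha_kt_k$. Downward induction gives $-0.04\le y_k\le0.202$, and $y_k\le0.169$ if $a_{k+1}=6$.

For $0<t\le1$ put $\sigma=t(t+1)(2t+1)/6$ and $v=t+\frac12$. We have
\[
\sinh vw-2v\sinh\frac w2=\sum_{j\ge1}\frac{w^{2j+1}}{(2j+1)!}\,v(v^{2j}-4^{-j}),\qquad3\sigma=v(v^2-\tfrac14).
\]
Hence $R_\alpha(t)/\sigma$ increases with $t$, so $R_\alpha(t)\le\sigma R_\alpha(1)$. That is,
\[
\phi_\alpha(t)\ge\log\Gamma(1+t)+(t-\sigma)\log(2\pi\alpha)+\sigma\lambda(\alpha).
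\]
The right-hand side increases with $\alpha$, and $\phi_k$ increases on $[0.79,1.04]$ by Lemma \ref{lem:phi}(ii). At a position with $b_k=1$ we have $t_k=1-y_{k+1}$, and we obtain the following bounds.
\[
\begin{array}{c|c|c|c|c}
(a_{k+1},a_{k+2})&A_k\le&t_k\ge&\phi_k(t_k)\ge w_k,\ w_k=&\phi_k(0.992)\ge\\\hline
(5,5)&5.194&0.798&0.041&0.124\\
(5,6)&5.163&0.831&0.058&0.129\\
(6,5)&6.194&0.798&-0.088&-0.032
\end{array}
\]

Consider a maximal run $b_i=\dots=b_j=1$. Every position of type $(6,5)$ in the run, except possibly the first such position, is preceded within the run by positions of types $(5,5)$ and $(5,6)$. The three weights have a positive sum, so $\sum_{k=i}^jw_k\ge-0.088$. Since $b_{j+1}=0$, we have $t_j\ge1-0.194\cdot0.04>0.992$, and so $\phi_j(t_j)\ge w_j+0.056$. The run therefore contributes at least $-0.032$ to $E(b)$.

If $i>0$, consider also the run of zeros that ends at $i-1$. There $t_{i-1}=-y_i$, $t_{i-2}=\alpha_{i-1}y_i$, and so on, with alternating signs. By convexity $\phi_k(t_k)\ge\phi_k'(0)t_k$, and Lemma \ref{lem:phi}(v) gives $-0.58<\phi_k'(0)<-0.38$. Since $y_i\ge0.798/6.194$, these zeros contribute at least
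\[
y_i\Big(0.38-0.58\cdot\frac{0.194}{1-0.194^2}\Big)>0.033.
\]
Zeros after the last run contribute nothing. Hence $E(b)\ge-0.032$ for every finite word. Propositions \ref{prop:chain} and \ref{prop:word} give $P_N(\beta)\ge e^{-0.032}>0.96$, which is (ii).

Finally, (i) and \eqref{kappa} show that $\kappa>0$ whenever the period contains a digit at least $7$. So $K_\ell\le7$. By (ii), relation \eqref{beh} fails for $[0;\overline{6,5,\ldots,5}]$ with any period length $\ell\ge3$. Hence $K_\ell=7$. \qed

\end{document}
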